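\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CM}{\mathcal M}
\newcommand{\oCM}{\overline{\mathcal M}}
\newcommand{\CL}{\mathbb L}
\newcommand{\p}{\partial}
\newcommand{\s}{\mathbf s}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bl}{\big\langle}
\newcommand{\br}{\big\rangle}
\newcommand{\bbl}{\big\langle\!\big\langle}
\newcommand{\bbr}{\big\rangle\!\big\rangle}
\DeclareMathOperator{\im}{Im}

\title[Explicit sections on moduli of disks]{Explicit sections on moduli of disks, open KdV and Virasoro}
\author{Claude}
\date{Autonomous unpublished manuscript}

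\begin{document}

\begin{abstract}
We give a short proof of the theorems of Pandharipande, Solomon and Tessler on descendent integrals over the moduli of stable pointed disks. The integrals are shown to be well defined, are evaluated, and are shown to satisfy the open KdV and Virasoro equations in genus $0$. The main tool is an explicit family of sections of powers of the cotangent lines, given by alternating sums over the boundary markings. The sections satisfy the boundary conditions by direct cancellation, so no induction over corner strata is required. One application of Stokes' theorem then yields a recursion which determines the theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli of closed Riemann surfaces}
Let $\oCM_{g,l}$ be the moduli space of stable curves, and let $\CL_i$ be the cotangent line at the $i^{th}$ marking. By Witten's conjecture \cite{Wit}, proved by Kontsevich \cite{Kon}, the intersection numbers of the classes $c_1(\CL_i)$ are governed by the KdV and Virasoro equations. We will need only the elementary genus $0$ evaluation
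\begin{equation}\label{eq:closed}
\bl\tau_{a_1}\cdots\tau_{a_l}\br^c_0=\int_{\oCM_{0,l}}\prod_i c_1(\CL_i)^{a_i}=\binom{l-3}{a_1,\ldots,a_l},
\end{equation}
where the bracket is zero unless $\sum a_i=l-3$.

Pandharipande, Solomon and Tessler \cite{PST} constructed and solved the parallel theory for disks. Theorems \ref{thm:def}--\ref{thm:trr} below are their results. Our purpose is to give a simpler proof of all six.

\subsection{Descendents of pointed disks}\label{ssec:desc}
For $k+2l\geq3$, let $\oCM_{0,k,l}$ be the moduli space of stable disks with boundary markings $x_1,\ldots,x_k$, in any cyclic order, and interior markings $z_1,\ldots,z_l$. It is a compact manifold with corners of real dimension $k+2l-3$. Let $\CL_i$ be the cotangent line at $z_i$, and consider
\begin{equation}\label{eq:E}
E=\bigoplus_{i=1}^l\CL_i^{\oplus a_i},\qquad 2\sum_{i=1}^l a_i=k+2l-3.
\end{equation}
The dimension constraint forces $k$ to be odd, as we assume in all geometric arguments.

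A \emph{face} $\CM_\Gamma$ is a stratum of codimension $1$. It parameterizes two smooth disks joined at a boundary node, with a fixed distribution $\Gamma$ of the markings. One disk, $\Sigma^-$, carries an odd number of the $x_j$. The other, $\Sigma^+$, carries an even number. Forgetting the node on $\Sigma^-$, and keeping it as a boundary marking on $\Sigma^+$, gives two stable disks with an odd number of boundary markings each. We obtain a surjection
\[
\pi_\Gamma:\CM_\Gamma\longrightarrow\CM^-\times\CM^+
\]
onto a product of moduli spaces of smooth disks. The fiber is the complement of the markings in $\p\Sigma^-$. Each $\CL_i$ is the pull-back of the corresponding line on $\CM^-$ or $\CM^+$.

A smooth multisection $\s$ of $E$ over $\p\oCM_{0,k,l}$, with matching values where faces meet, is \emph{canonical} if its restriction to every face is pulled back by $\pi_\Gamma$. Multisections and relative Euler classes are reviewed in Appendix \ref{app}.

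\begin{thm}\label{thm:def}
Nowhere vanishing canonical multisections $\s$ exist, and all of them have the same relative Euler class $e(E;\s)$.
\end{thm}

With the orientation of Section \ref{ssec:or}, the open descendent integrals are
\[
\bl\tau_{a_1}\cdots\tau_{a_l}\sigma^k\br^o_0=2^{-\frac{k-1}2}\int_{\oCM_{0,k,l}}e(E;\s).
\]
The bracket is zero when the constraint in \eqref{eq:E} fails.

\subsection{Differential equations}
Define the potentials
\[
F^c_0=\bl e^{\sum t_a\tau_a}\br^c_0,\qquad F^o_0=\bl e^{s\sigma+\sum t_a\tau_a}\br^o_0.
\]
Double brackets denote their derivatives, with $\tau_a$ standing for $\p_a=\p/\p t_a$ and $\sigma$ for $\p_s$. We use the conventions
\[
\tilde t_m=t_m-\delta_{m,1},\qquad \p_{-1}=0,\qquad(-1)!!=1.
\]
The open Virasoro operators, for $n\geq-1$, are
\begin{align*}
\mathcal L_n={}&\sum_{m\geq0}\frac{(2m+2n+1)!!}{2^{n+1}(2m-1)!!}\,\tilde t_m\p_{m+n}
+\frac{u^2}2\sum_{i+j=n-1}\frac{(2i+1)!!(2j+1)!!}{2^{n+1}}\,\p_i\p_j\\
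&+\delta_{n,-1}\frac{t_0^2}{2u^2}+\frac{\delta_{n,0}}{16}+u^ns\,\p_s^{n+1}+\frac{3n+3}4u^n\p_s^n.
\end{align*}

\begin{thm}\label{thm:vir}
Let $\mathsf Z_0=\exp(u^{-2}F^c_0+u^{-1}F^o_0)$. For every $n\geq-1$, the series $\mathsf Z_0^{-1}\mathcal L_n\mathsf Z_0$ has no term of order $u^{-1}$.
\end{thm}

\begin{thm}\label{thm:sd}
The potential $F^o_0$ satisfies the string and dilaton equations
\[
\p_0F^o_0=s+\sum_{m\geq0}t_{m+1}\p_mF^o_0,\qquad
\p_1F^o_0=\Big(s\p_s+\sum_{m\geq0}t_m\p_m-1\Big)F^o_0.
\]
\end{thm}

\begin{thm}\label{thm:kdv}
For $n\geq1$, the genus $0$ open KdV equation holds:
\[
(2n+1)\bbl\tau_n\bbr^o_0=\bbl\tau_{n-1}\tau_0\bbr^c_0\bbl\tau_0\bbr^o_0+2\bbl\tau_{n-1}\bbr^o_0\bbl\sigma\bbr^o_0.
\]
\end{thm}

\subsection{Formulas in genus 0}
The string equation removes $\tau_0$ insertions. The remaining integrals are given in closed form.

\begin{thm}\label{thm:ev}
If all $a_i\geq1$, $A=\sum a_i$ and $k=2A-2l+3$, then
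\[
\bl\tau_{a_1}\cdots\tau_{a_l}\sigma^k\br^o_0=\frac{(2A-l+1)!}{\prod_i(2a_i-1)!!}.
\]
\end{thm}

\begin{thm}\label{thm:trr}
For $n\geq1$ and $m\geq0$, we have the topological recursion relations
\begin{align}
\bbl\tau_n\sigma\bbr^o_0&=\bbl\tau_{n-1}\tau_0\bbr^c_0\bbl\tau_0\sigma\bbr^o_0+\bbl\tau_{n-1}\bbr^o_0\bbl\sigma^2\bbr^o_0,\tag{TRR I}\\
\bbl\tau_n\tau_m\bbr^o_0&=\bbl\tau_{n-1}\tau_0\bbr^c_0\bbl\tau_0\tau_m\bbr^o_0+\bbl\tau_{n-1}\bbr^o_0\bbl\tau_m\sigma\bbr^o_0.\tag{TRR II}
\end{align}
\end{thm}

\subsection{Context and motivation}
\subsubsection{Boundary conditions}
The main difficulty is that the conditions imposed on different faces interact at the corners. In \cite{PST}, it is overcome by constructing special canonical multisections inductively over all strata, with an extension and a symmetrization at each step. Different choices are compared by transverse homotopies. The string equation, the dilaton equation and both recursions are then proved geometrically. Buryak, Clader and Tessler \cite{BCT} extend the method to $r$-spin disks; see \cite{GKT} for a recent survey. The proof of the higher genus conjectures of \cite{PST} by Tessler \cite{Tes} and Buryak--Tessler \cite{BT} starts from boundary conditions of the same type. We do not treat higher genus.

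We replace the induction by a formula. Place $z_i$ at the center of the unit disk with coordinate $w$, and let $\theta_1<\cdots<\theta_k$ be the arguments of the boundary markings. For odd $m$, consider
\[
\Big(\sum_{j=1}^k(-1)^je^{-\ii\,m\theta_j/2}\Big)^2(dw)^m\ \in\ \CL_i^{\otimes m}.
\]
When an even number of markings collide, their terms cancel. When an odd number collide, one term survives. These are exactly the rules defining $\pi_\Gamma$. Together with simpler sections which account for sphere bubbles, the formula provides both canonical multisections and connections which factor over the boundary.

Such alternating sums are classical as moments of functions with values $\pm1$, see \cite{HR}, and the half-angles reflect the spin structures of \cite{DW,Tes}. To our knowledge, the sums have not been used before to construct boundary conditions.

\subsubsection{Differential forms}
The idea of computing open descendent integrals with differential forms is not new. Angular forms are used by Tessler \cite{Tes}, and Euler forms with boundary conditions by Netser Zernik \cite{Zer1}. Recursively defined Chern forms are the basis of the open $\C P^1$ theory of \cite{BNPT}. Proposition \ref{prop:cw} follows the same principle. The section $\rho$ of Section \ref{sec:rec}, and the observation that it winds once along certain fibers of $\pi_\Gamma$, are taken from \cite{PST}. Dijkgraaf and Witten \cite{DW} point out that TRR~I suffices to compute all the integrals. It is the only relation we prove geometrically.

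\subsubsection{The potential}
The series \eqref{eq:G} which solves the recursion is the simplest case of the descendent potential of Basalaev and Buryak \cite{BB}, who prove genus $0$ Virasoro constraints for all such potentials. Okuyama and Sakai \cite{OS} derive $F^o_0$ as a critical value from the all-genus theory, and recover Theorem \ref{thm:ev} by Lagrange inversion. The passage from open KdV to open Virasoro is due to Buryak \cite{Bur}. Sections \ref{sec:sol} and \ref{sec:vir} give direct genus $0$ versions of these calculations. No result of the papers just discussed, including \cite{PST}, is assumed.

\subsection{Plan of the paper}
Section \ref{sec:mod} fixes charts and orientations. In Section \ref{sec:lb}, we construct the sections and prove Theorem \ref{thm:def}. In Section \ref{sec:rec}, we prove TRR~I. The recursion is solved in Section \ref{sec:sol}, where Theorems \ref{thm:sd}--\ref{thm:trr} are read off. Theorem \ref{thm:vir} is proved in Section \ref{sec:vir}.

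\section{Moduli of disks}\label{sec:mod}

\subsection{Stable disks}\label{ssec:charts}
A stable disk is a tree of disks, joined at boundary nodes, to which trees of spheres are attached at interior nodes. We recall the standard charts on $\oCM_{0,k,l}$; for foundations, see \cite{FOOO,Liu,Zer2}. Choose a boundary marking. Give each component a coordinate identifying it with the upper half-plane or the Riemann sphere, so that the chosen marking, or the node leading to it, is at $\infty$. Nearby stable disks are obtained by moving the special points of each component in a slice for the affine group, and by substituting
\[
\zeta=c+q\zeta'
\]
at each node. Here $\zeta$ is the coordinate on the component nearer to the chosen marking, $c$ is the position of the node there, and $\zeta'$ is the coordinate on the other component. The small parameter $q$ lies in $\R_{\geq0}$ for a boundary node and in $\C$ for an interior node. The node persists when $q=0$. The differential of the coordinate on the component of $z_i$ is a smooth frame for $\CL_i$.

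Doubling defines a smooth map $\oCM_{0,k,l}\to\oCM_{0,k+2l}$, under which the cotangent line at $z_i$ pulls back to $\CL_i$. The double is marked by the $x_j$, $z_j$ and $\bar z_j$. We use two standard facts about stable rational curves \cite{Knu}. First, the cross-ratio of four markings is a holomorphic map from the moduli space to $\C P^1$. Second, for distinct markings $y,y'$, there is a unique section $\omega_{y,y'}$ of the dualizing sheaf whose only poles are simple, at $y$ and $y'$, with residues $1$ and $-1$. It has no zeros on the chain of components from $y$ to $y'$, and is zero on all other components. Its value at a third marking is a holomorphic section of the cotangent line there.

For $J\subset\{1,\ldots,l\}$ with $|J|\geq2$, let
\[
D_J\cong\oCM_{0,J\cup\{*\}}\times\oCM_{0,k,J^c\cup\{*\}}
\]
be the locus where an interior node $*$ separates the markings in $J$ from the others. In a chart, $D_J$ is given by $q=0$ for the parameter of that node.

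\subsection{Orientations}\label{ssec:or}
Let $U_{k,l}$ be the space of configurations of $k$ boundary points and $l$ interior points on a fixed disk, all distinct. Orient $U_{k,l}$ by taking the boundary points in positive cyclic order, each moving in the positive direction, and using the complex orientation for the interior points. Since $k$ is odd, the choice of the first boundary point does not matter. Orient $PSL_2(\R)$ by its simply transitive action on $U_{1,1}$. Let $o$ be the quotient orientation of $U_{k,l}/PSL_2(\R)$. It extends to $\oCM_{0,k,l}$, because the loci $D_J$ have codimension $2$.

Put one boundary marking at $\infty$, and let $y_1<\cdots<y_{k-1}$ be the positions of the others. The remaining symmetries are $\zeta\mapsto c+q\zeta$, and they send $\ii$ to $c+\ii\,q$. Hence, as orientations,
\begin{equation}\label{eq:or}
dy_1\wedge\cdots\wedge dy_{k-1}\wedge\prod_j d^2z_j=o\wedge dc\wedge dq.
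\end{equation}
In particular, the point $\oCM_{0,1,1}$ and both points of $\oCM_{0,3,0}$ are positive. By construction, $o$ is invariant under relabeling, and is compatible with adding an interior marking or two consecutive boundary markings. These properties define the orientation used in \cite[Section 2.5]{PST}.

\begin{lm}\label{lm:or}
\mbox{}
\begin{enumerate}
\item The boundary orientation of a face is the product of the orientation of $\p\Sigma^-$ on the fiber of $\pi_\Gamma$ and the orientations $o^\pm$ of $\CM^\pm$.
\item The orientation of $D_J$ induced by $o$ and the complex normal coordinate $q$ is the product orientation.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Put a boundary marking of $\Sigma^-$ at $\infty$. Near the face, the markings of $\Sigma^+$ lie at points $c+q\zeta'$. They contribute to the left side of \eqref{eq:or} an even number of consecutive factors $dy_j$ and some factors $d^2z_j$, all of which can be moved to the end without a sign. By \eqref{eq:or} for $\Sigma^+$, their product is $o^+\wedge dc\wedge dq$. The other factors, modulo the affine group, give $o^-$. Thus
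\[
o=(-dq)\wedge dc\wedge o^-\wedge o^+.
\]
The outward normal is $-\p/\p q$, and $c$ is a positive coordinate on $\p\Sigma^-$.

(b) The substitution $z_j=c+q\zeta'_j$ for $j\in J$ is a holomorphic change of variables, and $c$ is the position of the new interior marking $*$.
\end{proof}

\section{Line bundles and relative Euler classes}\label{sec:lb}

\subsection{Sections of the cotangent lines}
Fix an interior label $i$. For a stable disk $\Sigma$, let $\Sigma_i$ be the disk component which contains $z_i$ or carries the tree of spheres containing $z_i$. Let $w$ be a continuous map from $\Sigma$ to the closed unit disk which is biholomorphic on $\Sigma_i$, is constant on every other component, and has $w(z_i)=0$. It is unique up to rotation. We write $dw\in\CL_i$ for its differential at $z_i$. So $dw=0$ exactly when $z_i$ lies on a sphere.

Travel once around $\p\Sigma$ in the positive direction, following a continuous branch of $\arg w$. Let $\theta_1\leq\cdots\leq\theta_k$ be its values at the boundary markings, in the order in which they are met. Define
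\[
\xi_j=(-1)^je^{-\ii\,\theta_j/2}.
\]
For odd $m\geq1$ and interior labels $j\neq i$, set
\[
f_m=(\xi_1^m+\cdots+\xi_k^m)^2(dw)^m\in\CL_i^{\otimes m},\qquad
h_j=\omega_{z_j,\bar z_j}(z_i)\in\CL_i.
\]

\begin{lm}\label{lm:sec}
The $f_m$ and $h_j$ are well-defined smooth sections over $\oCM_{0,k,l}$. The sections $f_1,f_3,\ldots,f_k$ and $h_j$, $j\neq i$, have no common zero.
\end{lm}

\begin{proof}
Moving the starting point past one marking replaces the angles by $\theta_2,\ldots,\theta_k,\theta_1+2\pi$. Since $k$ is odd, $(\xi_1,\ldots,\xi_k)$ becomes $-(\xi_2,\ldots,\xi_k,\xi_1)$. Rotating $w$, or changing the branch of $\arg w$, adds a constant $\phi$ to all angles. It multiplies the two factors of $f_m$ by $e^{-\ii m\phi}$ and $e^{\ii m\phi}$. So $f_m$ is well defined.

The $h_j$ are smooth by Section \ref{ssec:charts}. For boundary markings $x,x'$, the section
\begin{equation}\label{eq:dw}
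dw/w(x)=\omega_{\bar z_i,x}(z_i)
\end{equation}
and the cross-ratio $w(x')/w(x)$ of $z_i,\bar z_i,x,x'$ are smooth for the same reason. Take $x$ to be the first marking met. Then $\theta_j-\theta_1$ is the angle swept out by $w$ between two markings. It is continuous on $\oCM_{0,k,l}$, since the image under $w$ of a part of the disk which bubbles off from $\Sigma_i$ shrinks to a point. As a continuous argument of a smooth circle-valued function, it is smooth. Hence
\[
f_m=\Big(\sum_j(\xi_j/\xi_1)^m\Big)^2\big(dw/w(x)\big)^m
\]
is smooth.

Suppose $z_i$ lies on a disk and $f_1=f_3=\cdots=f_k=0$. Then
\[
\prod_{j=1}^k(1-\xi_jy)=\exp\Big(-\sum_{m\geq1}\frac{y^m}m\sum_j\xi_j^m\Big)
\]
is even in $y$ modulo $y^{k+1}$. But the coefficient of $y^k$ is $-\prod\xi_j\neq0$, a contradiction.

Suppose $z_i$ lies on a sphere. By stability, the sphere has a special point other than $z_i$ and the node leading to $\Sigma_i$. That point is a marking $z_j$ or leads to one. The chain from $z_j$ to $\bar z_j$ passes through the sphere, so $h_j\neq0$.
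\end{proof}

\begin{definition}
A finite list of sections of $\CL_i^{\otimes N}$ is \emph{admissible} if every entry is of the form $f_m^{N/m}$ with $m\mid N$, or $h_j^N$, or $0$, and if all odd $m\leq k$ and all $j\neq i$ occur. Repetitions are allowed.
\end{definition}

Admissible lists exist, for example with $N=k!!$. By Lemma \ref{lm:sec}, their entries have no common zero.

\begin{lm}\label{lm:res}
On a face $\CM_\Gamma$ or a locus $D_J$, an admissible list for $\CL_i$ is pulled back from the factor which carries $z_i$. If that factor is a moduli space of disks, the list on it is admissible.
\end{lm}

\begin{proof}
On a face, start the tour of $\p\Sigma$ on $\Sigma_i$, away from the node. The boundary markings of the other disk form a block of consecutive indices with a common angle, so their terms $\xi_j^m$ alternate in sign. If $\Sigma_i=\Sigma^-$, the block has even length and contributes zero. If $\Sigma_i=\Sigma^+$, it has odd length and contributes the term of a single marking at the node. In both cases an even number of terms is deleted, so the later signs are unchanged. Thus $f_m$ is the pull-back of $f_m$ from $\CM^-$ or $\CM^+$. The section $h_j$ is the pull-back of $h_j$ if $z_j\in\Sigma_i$, and is zero otherwise. Neither factor has more than $k$ boundary markings, so the new list is admissible.

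Consider $D_J$ with $i\notin J$. Then $f_m$ is the pull-back of $f_m$. The section $h_j$ is the pull-back of $h_j$ for $j\notin J$, and of $h_*$ for $j\in J$. If instead $i\in J$, then $f_m=0$, $h_j=0$ for $j\notin J$, and $h_j=\omega_{z_j,*}(z_i)$ for $j\in J$.
\end{proof}

\subsection{Connections}
Let $L$ be a complex line bundle, and let $g_1,\ldots,g_M$ be sections of $L^{\otimes N}$ with no common zero. Give $L$ the Hermitian metric for which $\sum|g_\nu|^2=1$. For a nonvanishing local section $e$ of $L$, write $g_\nu=\gamma_\nu e^N$ and set
\[
\alpha(e)=\frac1{2\pi N}\,\im\frac{\sum\bar\gamma_\nu\,d\gamma_\nu}{\sum|\gamma_\nu|^2}.
\]
For a nonvanishing function $\varphi$, we have
\begin{equation}\label{eq:gauge}
\alpha(\varphi e)=\alpha(e)-\frac1{2\pi}\,d\arg\varphi.
\end{equation}
So the rule $\nabla e=-2\pi\ii\,\alpha(e)e$, for $|e|=1$, defines a unitary connection with first Chern form $d\alpha(e)$. This is the usual Fubini--Study construction, and it commutes with pull-back.

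Choose an admissible list for each $\CL_i$, and let $\psi_i$ be the resulting Chern form.

\begin{prop}\label{prop:cw}
Let $\s$ be a nowhere vanishing canonical multisection, and let $X$ be a connected component of $\oCM_{0,k,l}$. For any choice of admissible lists,
\[
\int_Xe(E;\s)=\int_X\psi_1^{a_1}\wedge\cdots\wedge\psi_l^{a_l}.
\]
\end{prop}

\begin{proof}
Let $\dim X=2A$. The case $A=0$ is trivial. Otherwise, give $E$ the direct sum connection, whose top Chern form is $\prod\psi_i^{a_i}$. By Lemma \ref{lm:gbc}, the two sides differ by the integral over $\p X$ of the form $\s^*\Theta$ of degree $2A-1$. On each face, the metric and the connection are pulled back by $\pi_\Gamma$ by Lemma \ref{lm:res}, and so is $\s$. Hence $\s^*\Theta$ is pulled back from $\CM^-\times\CM^+$. The latter has dimension $2A-2$, so $\s^*\Theta=0$.
\end{proof}

\subsection{Construction of multisections}
\begin{proof}[Proof of Theorem \ref{thm:def}]
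A relative class of top degree is determined by its integrals over the components. So independence follows from Proposition \ref{prop:cw}.

For existence, let $g_1,\ldots,g_M$ be the list chosen for $\CL_i$. Let $\chi$ be a smooth function on $[0,1]$ which vanishes near $0$ and is positive on $[1/M,1]$. Then
\[
\chi(|g_\nu|^2)\,g_\nu^{1/N},
\]
with weight $1/N$ on each of the $N$ roots, is a smooth multisection of $\CL_i$ over all of $\oCM_{0,k,l}$. Its restriction to the boundary is canonical by Lemma \ref{lm:res}. At every point, $|g_\nu|^2\geq1/M$ for some $\nu$, and then no branch of the $\nu^{th}$ multisection vanishes.

Place a copy of these multisections in each summand of $E$, and call the resulting collection $r_1,\ldots,r_K$. For $\lambda\in\C^K$, the multisection $\s_\lambda=\sum\lambda_\nu r_\nu$ is canonical on the boundary. For any local choice of branches of the $r_\nu$, the linear map $\lambda\mapsto\s_\lambda(\Sigma)$ is onto the fiber of $E$ at $\Sigma$. Finitely many such local choices suffice, by compactness. By Sard's theorem, for almost every $\lambda$, all branches of $\s_\lambda$ are transverse to zero on every stratum. Boundary strata have dimension less than the real rank of $E$, so $\s_\lambda$ vanishes nowhere on them.
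\end{proof}

\section{Geometric recursion}\label{sec:rec}

For a set $S$ of interior labels, write $\tau_S=\prod_{i\in S}\tau_{a_i}$. The following statement is TRR~I, written coefficient by coefficient.

\begin{prop}\label{prop:trr}
For $n\geq1$, $k\geq1$ and $I=\{2,\ldots,l\}$,
\begin{multline}\label{eq:trr}
\bl\tau_n\tau_I\sigma^k\br^o_0=\sum_{S\sqcup T=I}\bl\tau_{n-1}\tau_0\tau_S\br^c_0\bl\tau_0\tau_T\sigma^k\br^o_0\\
+\sum_{S\sqcup T=I}\ \sum_{b=0}^{k-1}\binom{k-1}b\bl\tau_{n-1}\tau_S\sigma^b\br^o_0\bl\tau_T\sigma^{k-b+1}\br^o_0.
\end{multline}
\end{prop}

\begin{proof}
The dimension constraints of the two factors in any term add up to that of the left side. So we may assume \eqref{eq:E} holds with $a_1=n$. Let
\[
\eta=\psi_1^{n-1}\wedge\prod_{i\in I}\psi_i^{a_i},\qquad \rho=\omega_{\bar z_1,x_1}(z_1).
\]
By \eqref{eq:dw}, the section $\rho$ of $\CL_1$ vanishes exactly on the loci $D_J$ with $1\in J$.

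Take a chart with $x_1=\infty$. Let $\zeta$ be the coordinate on the disk component $\Sigma_1$, let $\zeta'$ be the coordinate on the component of $z_1$, and let $q_1,\ldots,q_r$ be the parameters of the interior nodes between them. Then
\[
\rho=\frac{d\zeta}{2\ii\,\im\zeta(z_1)}=q_1\cdots q_r\,e,\qquad e=\frac{d\zeta'}{2\ii\,\im\zeta(z_1)},
\]
and $e$ is a smooth frame of $\CL_1$. By \eqref{eq:gauge},
\[
\alpha(\rho)=\alpha(e)-\frac1{2\pi}\sum_j d\arg q_j.
\]
Pass to polar coordinates in the $q_j$, that is, to the real oriented blowup along the $D_J$ with $1\in J$. There $\alpha(\rho)$ is a smooth form with differential $\psi_1$. Each new boundary face is a circle bundle over some $D_J$. The boundary orientation of the circles is clockwise, so $\alpha(\rho)$ has integral $1$ over each. Since $\eta$ is closed, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{\oCM_{0,k,l}}\psi_1\wedge\eta=\sum_{J\ni1}\int_{D_J}\eta+\sum_\Gamma\int_{\CM_\Gamma}\alpha(\rho)\wedge\eta.
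\end{equation}

We evaluate the terms using Lemmas \ref{lm:or} and \ref{lm:res} and Proposition \ref{prop:cw}. Let $J=S\cup\{1\}$. On $D_J$, the form $\eta$ is a product of Chern forms pulled back from the two factors. The sphere factor has no boundary, and the forms on the disk factor come from admissible lists. Therefore
\[
\int_{D_J}\eta=2^{\frac{k-1}2}\bl\tau_{n-1}\tau_0\tau_S\br^c_0\bl\tau_0\tau_T\sigma^k\br^o_0.
\]

On a face, $\eta$ is the pull-back of a form of top degree on $\CM^-\times\CM^+$. So we need only integrate $\alpha(\rho)$ over a fiber of $\pi_\Gamma$. Along the fiber, the frame $dw$ and all entries of the list for $\CL_1$ are constant. By \eqref{eq:dw} and \eqref{eq:gauge},
\[
\alpha(\rho)=\frac1{2\pi}\,d\arg w(x_1)
\]
on the fiber. The point $w(x_1)$ is constant there unless $z_1\in\Sigma^-$ and $x_1\in\Sigma^+$. In that case it is the position of the node, which runs once around $\p\Sigma^-$, and the fiber integral is $1$.

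Such a face is specified by the set $S\subset I$ of further interior markings on $\Sigma^-$ and by an odd number $b$ of the markings $x_2,\ldots,x_k$. It contributes
\[
2^{\frac{b-1}2}\bl\tau_{n-1}\tau_S\sigma^b\br^o_0\cdot2^{\frac{k-b}2}\bl\tau_T\sigma^{k-b+1}\br^o_0.
\]
Terms of \eqref{eq:trr} with $b$ even or with an unstable factor vanish. Dividing \eqref{eq:stokes} by $2^{\frac{k-1}2}$ proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{thm:sd}--\ref{thm:trr}}\label{sec:sol}

\subsection{The closed potential}
We use Lagrange inversion \cite[Section 7.32]{WW} in the following form. Let $H$ and $\phi_a$ be polynomials, and let $y$ be the formal solution of $y=s+\sum t_a\phi_a(y)$. Then, for $l\geq1$,
\begin{equation}\label{eq:lag}
\p_{a_1}\cdots\p_{a_l}H(y)\big|_{t=0}=\p_s^{l-1}\big(H'(s)\phi_{a_1}(s)\cdots\phi_{a_l}(s)\big).
\end{equation}
Let $v$ be the formal solution of $v=\sum t_mv^m/m!$. Equivalently,
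\[
R(v)=0,\qquad\text{where}\quad R(y)=\sum_{m\geq0}\tilde t_m\frac{y^m}{m!}.
\]
We have the classical formulas (compare \cite{IZ})
\begin{equation}\label{eq:Fc}
\p_i\p_jF^c_0=\int_0^v\frac{y^{i+j}}{i!\,j!}\,dy,\qquad
\p_iF^c_0=\int_0^v\frac{y^i}{i!}R(y)\,dy.
\end{equation}
Indeed, by \eqref{eq:lag} at $s=0$, the derivatives of the first integral at $t=0$ are $\binom{l-1}{i,j,a_1,\ldots,a_l}$, in agreement with \eqref{eq:closed}. Both sides of the second formula vanish at $t=0$, and they have the same derivatives because $R(v)=0$.

\subsection{The open potential}
Define polynomials in two variables by
\[
\mu=v+\frac{p^2}2,\qquad P_n=\sum_{i+j=n}\frac{v^i}{i!}\,\frac{p^{2j+1}}{(2j+1)!!},\qquad P_{-1}=0.
\]
Then $\p P_n/\p v=P_{n-1}$ and $\p P_n/\p p=v^n/n!+pP_{n-1}$. In other words,
\begin{equation}\label{eq:dP}
dP_n=\frac{v^n}{n!}\,dp+P_{n-1}\,d\mu,\qquad n\geq0.
\end{equation}
Contracting with the Euler field $p\,\p/\p p+2v\,\p/\p v$ yields
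\begin{equation}\label{eq:euler}
(2n+1)P_n=\frac{v^n}{n!}\,p+2\mu P_{n-1}.
\end{equation}
From now on, $v$ is the series defined above, and $p$ is the formal solution of
\begin{equation}\label{eq:p}
p=s+\sum_{m\geq1}t_mP_{m-1},\qquad\text{that is,}\qquad s+\sum_{m\geq0}\tilde t_mP_{m-1}=0.
\end{equation}

\begin{prop}\label{prop:sol}
We have
\begin{equation}\label{eq:G}
F^o_0=s\mu+\sum_{m\geq0}\tilde t_mP_m,\qquad \p_sF^o_0=\mu,\qquad\p_nF^o_0=P_n.
\end{equation}
\end{prop}

\begin{proof}
Let $G=s\mu+\sum\tilde t_mP_m$. By \eqref{eq:dP},
\[
dG=\mu\,ds+\sum P_m\,dt_m+R(v)\,dp+\Big(s+\sum\tilde t_mP_{m-1}\Big)d\mu.
\]
The last two terms vanish, so $\p_sG=\mu$ and $\p_nG=P_n$. By \eqref{eq:Fc}, we have $\bbl\tau_{n-1}\tau_0\bbr^c_0=v^n/n!$. So, for $n\geq1$, equation \eqref{eq:dP} reads
\begin{equation}\label{eq:dtrr}
d(\p_nG)=\bbl\tau_{n-1}\tau_0\bbr^c_0\,d(\p_0G)+\p_{n-1}G\;d(\p_sG).
\end{equation}
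The coefficient of $ds$ is TRR~I. Thus the Taylor coefficients of both $G$ and $F^o_0$ satisfy \eqref{eq:trr}.

By induction on the sum of the descendent indices, a solution of \eqref{eq:trr} is determined by its restrictions to $s=0$ and to $t_1=t_2=\cdots=0$. On the first locus, $p=0$, so $G=0$. On the second, $v=t_0$ and $p=s$, so $G=st_0+s^3/6$. The series $F^o_0$ has the same restrictions: $k$ is odd in every nonzero bracket, and the two moduli spaces of dimension $0$ give $\bl\tau_0\sigma\br^o_0=\bl\sigma^3\br^o_0=1$.
\end{proof}

\subsection{Consequences}
Theorem \ref{thm:trr} is equation \eqref{eq:dtrr}, and Theorem \ref{thm:kdv} is equation \eqref{eq:euler}. The string equation is \eqref{eq:p}, and the dilaton equation is the first formula of \eqref{eq:G}. This proves Theorem \ref{thm:sd}.

For Theorem \ref{thm:ev}, the case $l=0$ was just computed. Let $l\geq1$ and set $t_0=0$. Then $v=0$, and
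\[
p=s+\sum_{a\geq1}t_a\frac{p^{2a-1}}{(2a-1)!!},\qquad\p_sF^o_0=\frac{p^2}2.
\]
By \eqref{eq:lag},
\[
\bl\tau_{a_1}\cdots\tau_{a_l}\sigma^k\br^o_0=\frac{\p_s^{k+l-2}\,s^{2A-l+1}}{\prod_i(2a_i-1)!!}\bigg|_{s=0}.
\]
Since $k+l-2=2A-l+1$, the evaluation follows.\qed

\section{Proof of Theorem \ref{thm:vir}}\label{sec:vir}

Let $Q_j=(2j+1)!!\,P_j$. By Proposition \ref{prop:sol}, the coefficient of $u^{-1}$ in $2^{n+1}\mathsf Z_0^{-1}\mathcal L_n\mathsf Z_0$ is
\[
V_n=\sum_{m\geq0}\frac{\tilde t_m\,Q_{m+n}}{(2m-1)!!}+\sum_{i+j=n-1}(2i+1)!!\,\p_iF^c_0\;Q_j+s(2\mu)^{n+1}.
\]
We have $V_{-1}=0$ by \eqref{eq:p}. So it suffices to prove $V_n=2\mu V_{n-1}$ for $n\geq0$.

Equations \eqref{eq:euler} and \eqref{eq:Fc} give
\[
Q_j-2\mu Q_{j-1}=(2j-1)!!\,\frac{v^j}{j!}\,p,\qquad
\p_iF^c_0=\sum_{m\geq0}\frac{\tilde t_m\,v^{m+i+1}}{m!\,i!\,(m+i+1)}.
\]
Substituting, we find
\[
V_n-2\mu V_{n-1}=p\sum_{m\geq0}\tilde t_m\frac{v^{m+n}}{m!}B_n(m),
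\]
where
\[
B_n(m)=\prod_{r=1}^n\frac{2m+2r-1}{m+r}+\sum_{i+j=n-1}\frac{(2i+1)!!\,(2j-1)!!}{i!\,j!\,(m+i+1)}.
\]
View $B_n$ as a rational function of $m$. For $i+j=n-1$, the residue of the product at $m=-i-1$ is
\[
\frac{(-1)^{i+1}(2i+1)!!\,(2j-1)!!}{(-1)^i\,i!\,j!},
\]
which cancels the residue of the sum. Hence $B_n$ is constant, equal to its value $2^n$ at infinity. We conclude that
\[
V_n-2\mu V_{n-1}=p\,(2v)^nR(v)=0,
\]
as required.\qed

\appendix
\section{Multisections and the relative Euler class}\label{app}

We use the conventions of \cite{CMS}. A \emph{multisection} of a vector bundle $E$ assigns to each point a finite weighted subset of the fiber. Locally, it must be given by finitely many smooth sections $s_b$, the \emph{branches}, with constant positive rational weights $\kappa_b$ of sum $1$. The branches of a sum of multisections are all sums of branches, and the weights multiply. A multisection is nowhere vanishing, or transverse, if every branch is.

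Let $E$ have complex rank $A\geq1$ over a compact oriented manifold with corners $X$ of dimension $2A$. Let $\s$ be a nowhere vanishing multisection over $\p X$. The relative Euler class $e(E;\s)\in H^{2A}(X,\p X;\mathbb Q)$ is Poincar\'e dual to the zero set, with signs and weights, of a transverse extension of $\s$ to $X$. The multisections constructed in the proof of Theorem \ref{thm:def} come with such an extension, and the lemma below holds for every choice of extension.

We recall Chern's transgression \cite{Che}; see \cite[Section 7]{MQ} for general bundles. Let $E$ be a Hermitian bundle of rank $A$, over any base, with a unitary connection $\nabla$ and top Chern form $c_A(\nabla)$. There is a form $\Theta$ of degree $2A-1$ on the unit sphere bundle which has integral $1$ on each fiber and satisfies $d\Theta=-c_A(\nabla)$. Its construction commutes with pull-back of the bundle, metric and connection. We pull $\Theta$ back radially to the complement of the zero section.

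Where a multisection $\s$ does not vanish, define
\[
\s^*\Theta=\sum_b\kappa_b\,s_b^*\Theta.
\]
The form does not depend on the local presentation. Indeed, given two presentations, there is a dense open set on which any two of the branches that agree at a point agree near it. The two sums coincide there, hence everywhere by continuity. In particular, $\s^*\Theta$ commutes with pull-back.

\begin{lm}\label{lm:gbc}
We have
\[
\int_Xe(E;\s)=\int_Xc_A(\nabla)+\int_{\p X}\s^*\Theta.
\]
\end{lm}

\begin{proof}
A transverse extension $\tilde\s$ has finitely many zeros, all in the interior of $X$. Remove a small ball around each, and apply Stokes' theorem to $\tilde\s^*\Theta$, whose differential is $-c_A(\nabla)$. As a ball shrinks, the integral of $s_b^*\Theta$ over its boundary tends to the sign of the zero of $s_b$ at the center, or to $0$ if $s_b$ does not vanish there. Summing with the weights gives the formula.
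\end{proof}

\end{document}
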